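\documentclass[11pt,a4paper]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks=true]{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{claim}[theorem]{Claim}
\newtheorem{fact}[theorem]{Fact}
\theoremstyle{definition}
\newtheorem{definition}{Definition}

\newcommand{\R}{\mathsf{R}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cQ}{\mathcal{Q}}
\newcommand{\bits}{\{0,1\}}

\title{A short proof of the max conflict complexity\\ composition theorem via potentials}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Write $\R_\epsilon$ for randomized query complexity with error $\epsilon$, and $\bar\chi$ for max conflict complexity. Gavinsky, Lee, Santha and Sanyal proved that $\R_{1/3}(f\circ g^n)\in\Omega(\R_{4/9}(f)\cdot\bar\chi(g))$ for all relations $f$ and partial Boolean functions $g$, and that $\bar\chi(g)\in\Omega(\sqrt{\R_{1/3}(g)})$.

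We derive both bounds, with small explicit constants, from one potential lemma. Each bound is thereby reduced to an inequality about a single query to a single copy of $g$. The proof uses no direct sum theorem, no mutual information and no error reduction.
\end{abstract}

\section{Introduction}

The composition $f\circ g^n$ is the problem of solving $f$ on $n$ bits, each of which is presented as the value of $g$ on a separate block of $m$ bits. For Boolean functions, the deterministic query complexity of this problem is the product of the complexities of $f$ and $g$ \cite{Tal13,Mon14}. The same is true of bounded-error quantum query complexity, up to a constant factor \cite{HLS07,Rei11}.

Randomized algorithms behave differently. Following work of Ben-David and Kothari \cite{BK16} and Anshu et al.\ \cite{AGJ17}, Gavinsky, Lee, Santha and Sanyal \cite{GLSS18} (see also \cite{GLS18,San18}) showed that composing a relation with $g$ multiplies its complexity by $\Omega(\sqrt{\R_{1/3}(g)})$, and that the square root cannot be improved in general. Their argument passes through two measures, the conflict complexity $\chi(g)$ and the max conflict complexity $\bar\chi(g)\ge\chi(g)$, which we recall in Section~\ref{sec:conflict}. We give short proofs of their two lower bounds in the following form. Throughout, $g$ is a partial Boolean function that takes both values.

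\begin{theorem}\label{thm:quad}
Every $g$ satisfies $\R_{1/3}(g)\le 3\chi(g)^2\le 3\bar\chi(g)^2$.
\end{theorem}

\begin{theorem}[Main Theorem]\label{thm:main}
Let $f\subseteq\bits^n\times S$ be a relation, and let $\epsilon\ge0$ and $\delta>0$. Then every $g$ satisfies
\[
\R_{\epsilon}(f\circ g^n)\ \ge\ \delta\cdot\R_{\epsilon+\delta}(f)\cdot\bar\chi(g).
\]
In particular, $\R_{1/3}(f\circ g^n)\ge\frac19\,\R_{4/9}(f)\cdot\bar\chi(g)$.
\end{theorem}

Substituting the first bound into the second gives the square root bound.

\begin{corollary}\label{cor:sqrt}
For all such $f$ and $g$,
\[
\R_{1/3}(f\circ g^n)\ \ge\ \frac1{9\sqrt3}\,\R_{4/9}(f)\cdot\sqrt{\R_{1/3}(g)}.
\]
\end{corollary}

The proof of Theorem~\ref{thm:main} relies on no earlier result. The proof of Theorem~\ref{thm:quad} relies only on Yao's minimax principle.

\subsection{Proof Technique}

We keep the simulation of \cite{GLSS18}, which is built into the definition of $\bar\chi$ and which its authors compare to the protocol compression of \cite{BBCR13}. To solve $f$ on $z$, one runs an algorithm for $f\circ g^n$ and prepares two answers to each query into block $i$, one for each possible value of $z_i$. The bit $z_i$ is read only if these answers differ, an event called a \emph{conflict}. The difficulty is to show that conflicts are rare, and our contribution lies in this analysis.

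\subsubsection{Two potentials}

We give each block a nonnegative potential, which starts at $0$ and is set to a fixed height $L$ when the block has a conflict. If a query raises the potential by at most $1$ in expectation, then $c$ queries cause at most $c/L$ conflicts in expectation, however they are distributed among the blocks.

Potentials come from dynamic programming. The optimal cost of finishing a task is at most $1$ plus the optimal cost that remains after any one query. So the \emph{deficit}, meaning the largest possible optimal cost minus the current one, grows slowly. It is nonnegative, and it is $0$ if we start from a hardest instance. Taking the cost to be the expected time until a conflict gives $L=\bar\chi(g)$, and Theorem~\ref{thm:main}. Taking the cost of a tree to be $\sum_v\sqrt{\mu_0(v)\mu_1(v)}$, where $\mu_b$ is a distribution on $g^{-1}(b)$, gives $L\ge\sqrt{\R_{1/3}(g)/3}$, and Theorem~\ref{thm:quad}.

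\subsubsection{Comparison with earlier proofs}

The proof of Theorem~\ref{thm:main} in \cite{GLSS18} first establishes a direct sum theorem for algorithms that force a conflict in every block. It then extends the given algorithm to one of this kind, by attaching an optimal tree for every leaf and every unfinished block, and subtracts the cost of the extension. That subtraction uses the fact that conditioning cannot push the optimal cost above $\bar\chi(g)$. We borrow this fact, which says that the deficit is nonnegative, and need neither the direct sum theorem nor the extension.

Their proof of Theorem~\ref{thm:quad} distinguishes cases according to whether $g(x)$ is likely to become biased. It cuts an optimal tree into layers, accumulates mutual information by Pinsker's inequality and the chain rule, and amplifies the resulting small advantage. The second potential replaces all of this.

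Ben-David, Blais, G\"o\"os and Maystre \cite{BBGM22} prove a stronger composition theorem, with their linearized complexity $\mathsf{LR}(g)$ as the inner measure. This gives another route to the square root bound, through a finer simulation, a minimax theorem for ratios, and amplification of small bias. They deduce $\mathsf{LR}(g)\in\Omega(\bar\chi(g))$ by applying their optimality theorem to Theorem~\ref{thm:main} itself. We use none of these tools, and we do not recover their bound.

Geometric means of probabilities, in the form of the Hellinger distance, were used by Ben-David and Blais \cite{BB20a,BB20b} to construct hard distributions and to track progress in composed problems. Our second cost is inspired by their work. The potential method itself is standard in amortized analysis.

\section{Preliminaries}

The function $g$ is specified by disjoint nonempty sets $g^{-1}(0),g^{-1}(1)\subseteq\bits^m$, whose elements are the \emph{valid} inputs. For $x=(x^{(1)},\dots,x^{(n)})\in(\bits^m)^n$ with all blocks valid, $(x,s)\in f\circ g^n$ means that $((g(x^{(1)}),\dots,g(x^{(n)})),s)\in f$. If some block is invalid, every output is correct. The complexity $\R_\epsilon$ of a problem is the least worst-case number of queries of a randomized algorithm that errs with probability at most $\epsilon$ on each input.

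A \emph{tree} is a deterministic decision tree, and it \emph{computes} $g$ if it is correct on all valid inputs. We allow a tree to repeat a query. For a distribution $\nu$ and a vertex $v$, we write $\nu(v)$ for the probability that $x\sim\nu$ reaches $v$.

\begin{fact}[Minimax principle \cite{Yao77}]\label{fact:yao}
Suppose that for every distribution $\nu$ on the valid inputs, some tree of depth at most $k$ outputs $g(x)$ with probability at least $1-\epsilon$ over $x\sim\nu$. Then $\R_\epsilon(g)\le k$.
\end{fact}

A \emph{pair} $\mu=(\mu_0,\mu_1)$ consists of a distribution $\mu_0$ on $g^{-1}(0)$ and a distribution $\mu_1$ on $g^{-1}(1)$. A \emph{state} $\cQ$ is a finitely supported distribution over pairs. We regard a pair as a state with one point in its support. Appendix~\ref{app:max} contains the routine check that all extrema below are attained, and that our conventions on finite support and repeated queries do not affect them.

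\section{Conflict Complexity}\label{sec:conflict}

We recall the measures of \cite{GLSS18}, describing them one query at a time.

\begin{definition}[Step]
To make a \emph{step} from a pair $\mu$ at an index $j\in[m]$, draw $r\in[0,1)$ uniformly. For $b\in\bits$, set $a_b=1$ if $r<\mu_b(x_j=1)$, and $a_b=0$ otherwise. If $a_0\ne a_1$, the outcome is a \emph{conflict}. If $a_0=a_1=a$, the outcome is $a$, and $\mu$ is replaced by the pair $\mu^a$ obtained by conditioning both distributions on $x_j=a$.
\end{definition}

The bit $a_b$ has the law of $x_j$ under $\mu_b$. The outcome $a$ and a conflict have respective probabilities
\[
s_a(\mu)=\min_b\mu_b(x_j=a),\qquad
\Delta(\mu)=|\mu_0(x_j=1)-\mu_1(x_j=1)|=1-s_0(\mu)-s_1(\mu).
\]
For a step from a random pair $\mu\sim\cQ$, we denote these probabilities by $s_a(\cQ)$ and $\Delta(\cQ)$. We write $\cQ^a$ for the law of the new pair conditioned on the outcome $a$, which is again a state. The index $j$ is left implicit, and terms with coefficient zero are omitted from sums over $a$.

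Let $T$ compute $g$. The \emph{walk} on $T$ from $\cQ$ draws a pair from $\cQ$ and starts at the root. At each vertex it makes a step from its current pair at the index queried there. It halts if there is a conflict, and otherwise moves to the child given by the outcome. Every vertex it visits is reached by both a $0$-input and a $1$-input, and so is not a leaf. Hence the walk always ends in a conflict.

\begin{definition}[Conflict complexity and max conflict complexity]
Let $\chi(T,\cQ)$ be the expected number of steps of the walk, including the last one. Set
\[
V(\cQ)=\min_{T\text{ computing }g}\chi(T,\cQ),\qquad
\chi(g)=\max_{\text{pairs }\mu}V(\mu),\qquad
\bar\chi(g)=\max_{\text{states }\cQ}V(\cQ).
\]
\end{definition}

In \cite{GLSS18} the same expectation is written out as the sum, over vertices $v$, of the probability of halting at $v$ times the number of vertices on the path to $v$.

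\section{Query Process}\label{sec:process}

\begin{definition}[Query process \cite{GLSS18}]
Let $\cA$ be a randomized query algorithm on $(\bits^m)^n$, and let $\cQ$ be a state. On input $z\in\bits^n$, the process $\cP(\cA,\cQ)$ draws independent pairs $\mu^{(1)},\dots,\mu^{(n)}\sim\cQ$, one for each block, and declares all blocks \emph{open}. It then runs $\cA$ and returns its output, answering a query to $x^{(i)}_j$ as follows.
\begin{enumerate}
\item If block $i$ is open, make a step from its current pair at index $j$. If the outcome is a bit, answer with that bit. If it is a conflict, query $z_i$, answer $a_{z_i}$, and declare the block \emph{closed}.
\item If block $i$ is closed, sample the answer from the law of $x_j$ under $\mu^{(i)}_{z_i}$, conditioned on the earlier answers in block $i$.
\end{enumerate}
\end{definition}

\begin{claim}\label{clm:correct}
If $\cA$ computes $f\circ g^n$ with error $\epsilon$, then $\cP(\cA,\cQ)$ computes $f$ with error $\epsilon$.
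\end{claim}

\begin{proof}
Fix $z$ and the initial pairs. In case~1 the answer always equals $a_{z_i}$. So in both cases it has the law of $x_j$ under $\mu^{(i)}_{z_i}$, conditioned on the earlier answers in block $i$. Thus $\cA$ behaves exactly as on a random input with independent blocks $x^{(i)}\sim\mu^{(i)}_{z_i}$. Every such input has $g(x^{(i)})=z_i$ for all $i$.
\end{proof}

We bound the cost of the process using the following notion.

\begin{definition}[Potential]
A \emph{potential of height $L$} is a nonnegative function $\phi$ on states such that, for every state $\cQ$ and every index $j$,
\begin{equation}\label{eq:pot}
L\cdot\Delta(\cQ)+\sum_a s_a(\cQ)\,\phi(\cQ^a)\ \le\ \phi(\cQ)+1 .
\end{equation}
\end{definition}

\begin{lemma}[Potential Lemma]\label{lem:pot}
Let $\phi$ be a potential of height $L$, and let $\phi(\cQ)=0$. Then for every $\cA$ and $z$, the process $\cP(\cA,\cQ)$ satisfies
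\[
L\cdot\E[\text{number of queries to }z]\ \le\ \E[\text{number of steps}].
\]
\end{lemma}

\begin{proof}
Fix $z$ and the coins of $\cA$. The \emph{history} is the list of answers given so far, with a mark on each one that came from a conflict. It determines the open blocks and the next query of $\cA$. Given the initial pairs, the probability of a history is a product with one factor per query, and the factor for a query into block $i$ involves only the $i$th pair. By Bayes' rule, the pairs therefore remain independent conditioned on the history, and the conditional law of the $i$th pair changes only when block $i$ is queried.

For an open block $i$, let $\cQ_i$ be the law of its current pair conditioned on the history. Put
\[
\Phi=L\cdot(\text{number of closed blocks})+\sum_{i\text{ open}}\phi(\cQ_i).
\]
Initially $\Phi=0$. A query into a closed block leaves $\Phi$ unchanged. A query into an open block $i$ is a step. It replaces the term $\phi(\cQ_i)$ by $L$ with probability $\Delta(\cQ_i)$, and by $\phi(\cQ_i^a)$ with probability $s_a(\cQ_i)$. By \eqref{eq:pot}, the expected increase of $\Phi$, given the history, is at most $1$.

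The expected final value of $\Phi$ is thus at most the expected number of steps. Since $\phi\ge0$, the final value is at least $L$ times the number of closed blocks, and this is the number of queries to $z$.
\end{proof}

\section{Conflict Complexity and Randomized Query Complexity}\label{sec:quad}

This section proves Theorem~\ref{thm:quad} and is not needed for Theorem~\ref{thm:main}. For a pair $\mu$, define
\[
H(\mu)=\min_{T\text{ computing }g}\ \sum_{v\text{ internal in }T}\sqrt{\mu_0(v)\mu_1(v)},
\qquad\text{and let}\quad h=\max_\mu H(\mu).
\]

\begin{claim}\label{clm:Rh}
$\R_{1/3}(g)\le 3h/2$.
\end{claim}

\begin{proof}
Any distribution on valid inputs can be written as $\nu=\pi_0\mu_0+\pi_1\mu_1$, where $\mu$ is a pair and $\pi_0+\pi_1=1$. Let $T$ attain $H(\mu)$. Let $F_k$ be the sum of $\sqrt{\mu_0(v)\mu_1(v)}$ over the internal vertices $v$ at distance $k$ from the root. Since $\sum_{k\ge0}F_k\le h$, some integer $0\le k\le 3h/2$ has $F_k\le 2/3$.

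Run $T$ for at most $k$ queries. If it has not finished, output the value of $g$ that is more likely under $\nu$ at the current vertex. Errors occur only at the vertices counted in $F_k$, and their total probability is
\[
\sum_v\min\{\pi_0\mu_0(v),\pi_1\mu_1(v)\}\ \le\ \sqrt{\pi_0\pi_1}\,F_k\ \le\ \frac12\cdot\frac23=\frac13 .
\]
Now apply Fact~\ref{fact:yao}.
\end{proof}

\begin{claim}\label{clm:Hpot}
The function $\phi(\cQ)=\frac12\,\E_{\mu\sim\cQ}[h-H(\mu)]$ is a potential of height $L=\sqrt{h/2}$.
\end{claim}

\begin{proof}
Clearly $\phi\ge0$. Since $s_a(\cQ)\phi(\cQ^a)=\E_{\mu\sim\cQ}[s_a(\mu)\phi(\mu^a)]$, both sides of \eqref{eq:pot} are averages over $\mu\sim\cQ$. It therefore suffices to treat a single pair $\mu$. Fix $j$, write $s_a=s_a(\mu)$ and $\Delta=\Delta(\mu)$, and put
\[
t_a=\sqrt{\mu_0(x_j=a)\,\mu_1(x_j=a)}=\sqrt{s_a(s_a+\Delta)}\ \ge\ s_a .
\]
By the Cauchy--Schwarz inequality and $s_0+s_1=1-\Delta$,
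\begin{equation}\label{eq:cs}
t_0+t_1\le\sqrt{(1-\Delta)(1+\Delta)}\le1-\Delta^2/2 .
\end{equation}
Consider the tree that queries $x_j$ and, on answer $a$, runs a tree attaining $H(\mu^a)$ (any tree computing $g$, if $t_a=0$). Under $\mu_b$, a vertex $u$ of that subtree is reached with probability $\mu_b(x_j=a)\,\mu^a_b(u)$. Hence
\begin{equation}\label{eq:Hrec}
H(\mu)\le1+\sum_a t_aH(\mu^a).
\end{equation}
Using $s_a\le t_a$, then \eqref{eq:cs} and \eqref{eq:Hrec}, and finally $(L\Delta-1)^2\ge0$, we obtain
\begin{align*}
2\sum_a s_a\phi(\mu^a)\ \le\ \sum_a t_a\bigl(h-H(\mu^a)\bigr)
&\ \le\ h\bigl(1-\Delta^2/2\bigr)-H(\mu)+1\\
&\ =\ 2\phi(\mu)+1-(L\Delta)^2\ \le\ 2\phi(\mu)+2-2L\Delta .
\end{align*}
Dividing by $2$ gives \eqref{eq:pot}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:quad}]
Choose a pair $\mu$ with $H(\mu)=h$, so that the potential of Claim~\ref{clm:Hpot} vanishes at $\mu$. Let $T$ attain $V(\mu)$, and consider $\cP(T,\mu)$ with $n=1$. Its steps are those of the walk on $T$, so it always queries $z_1$. Lemma~\ref{lem:pot} gives $\sqrt{h/2}\le\chi(T,\mu)\le\chi(g)$. By Claim~\ref{clm:Rh}, $\R_{1/3}(g)\le 3h/2\le3\chi(g)^2$. Finally, $\chi(g)\le\bar\chi(g)$ because every pair is a state.
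\end{proof}

\section{The Composition Theorem}\label{sec:comp}

\begin{claim}\label{clm:Vpot}
The function $\phi(\cQ)=\bar\chi(g)-V(\cQ)$ is a potential of height $L=\bar\chi(g)$.
\end{claim}

\begin{proof}
We have $\phi\ge0$ by the definition of $\bar\chi(g)$. Fix $\cQ$ and $j$. The tree that queries $x_j$ and, on answer $a$, runs a tree attaining $V(\cQ^a)$ (any tree computing $g$, if $s_a(\cQ)=0$) shows that $V(\cQ)\le1+\sum_a s_a(\cQ)V(\cQ^a)$. Since $\Delta(\cQ)+s_0(\cQ)+s_1(\cQ)=1$,
\[
L\cdot\Delta(\cQ)+\sum_a s_a(\cQ)\phi(\cQ^a)
=L-\sum_a s_a(\cQ)V(\cQ^a)\le L-V(\cQ)+1=\phi(\cQ)+1 .\qedhere
\]
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Let $\cA$ compute $f\circ g^n$ with error $\epsilon$ using at most $c=\R_\epsilon(f\circ g^n)$ queries. Choose $\cQ$ with $V(\cQ)=\bar\chi(g)$, so that the potential of Claim~\ref{clm:Vpot} vanishes at $\cQ$. By Claim~\ref{clm:correct}, the process $\cP(\cA,\cQ)$ computes $f$ with error $\epsilon$. It makes at most $c$ steps, so by Lemma~\ref{lem:pot} its expected number of queries is at most $c/\bar\chi(g)$ on every input $z$.

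Stop the process, with an arbitrary output, if it is about to exceed $c/(\delta\bar\chi(g))$ queries. By Markov's inequality this adds at most $\delta$ to the error on each input. Hence $\R_{\epsilon+\delta}(f)\le c/(\delta\bar\chi(g))$.
\end{proof}

\appendix
\section{The extrema are attained}\label{app:max}

A vertex that repeats a query can be replaced by its subtree consistent with the earlier answer. This increases neither $\chi(T,\cQ)$ nor the sum defining $H$. Both minima may therefore be taken over the finite set $\mathcal T$ of trees that compute $g$ without repeating a query. In particular, $H$ is continuous on the compact set of pairs, and $h$ is attained.

Let $\rho_\mu(v)$ be the probability that the walk from the pair $\mu$ visits $v$. Where $\mu_0(v)\mu_1(v)>0$, it is a product of minima of conditional probabilities, and so is continuous in $\mu$. It is also continuous elsewhere, because $0\le\rho_\mu(v)\le\min_b\mu_b(v)$. Thus $\chi(T,\mu)=\sum_v\rho_\mu(v)$ is continuous in $\mu$. It follows that $\chi(g)$ is attained, and that the vectors $(\chi(T,\mu))_{T\in\mathcal T}$ form a compact set $K\subseteq\mathbb R^{\mathcal T}$.

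For any distribution $\cQ$ over pairs, finitely supported or not, $\chi(T,\cQ)=\E_{\mu\sim\cQ}[\chi(T,\mu)]$. So the vectors $(\chi(T,\cQ))_{T\in\mathcal T}$ make up the convex hull of $K$, which is compact and consists of finite convex combinations of points of $K$. The maximum of $V$ over all distributions is therefore attained by a finitely supported one.

\end{document}
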